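\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A family of symmetric designs with no prime power condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric designs with parameters
$$
\left(q^{d+1}\Bigl(1+\frac{q^{d+1}-1}{q-1}\Bigr),\ q^d\,\frac{q^{d+1}-1}{q-1},\ q^d\,\frac{q^{d}-1}{q-1}\right)
$$
are shown to exist for every integer $q\ge 2$ and all sufficiently large $d$ with $dq$ even. This removes the prime power hypothesis from the family of Wallis and McFarland in high dimension. The designs come from strongly regular graphs and carry three-class association schemes.
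\end{abstract}

\section{Introduction}

A \emph{symmetric $(v,k,\lambda)$ design} is given by a $(0,1)$-matrix $N$ of order $v$ with $NN^\top=(k-\lambda)I+\lambda J$, where $J$ is the all-one matrix. If $N$ is symmetric with zero diagonal, then it is the adjacency matrix of a strongly regular graph, called a \emph{$(v,k,\lambda)$-graph}. This paper concerns the parameters
\begin{equation}\label{eq:par}
v=q^{d+1}\Bigl(1+\frac{q^{d+1}-1}{q-1}\Bigr),\qquad k=q^d\,\frac{q^{d+1}-1}{q-1},\qquad \lambda=q^d\,\frac{q^{d}-1}{q-1}.
\end{equation}

For a prime power $q$ and any $d\ge1$, Wallis \cite{Wa} constructed such graphs, and McFarland \cite{Mc} found difference sets with these parameters. We know of no published example for any other $q$. Prime powers also govern the theory of balanced generalized weighing matrices, a main source of symmetric designs \cite{IS,JK}. The non-classical family of Kharaghani, Pender and Suda \cite{KPS1} rests on the field of order $9$, and its sequel \cite{KPS2} assumes a prime power weight.

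For \eqref{eq:par} there is a real obstacle. Wallis's construction needs an affine resolvable design with $q$ blocks in a parallel class. By a theorem of Shrikhande \cite{Sh}, there is none when $q\equiv2\pmod4$ and the square-free part of $q$ has a prime divisor congruent to $3$ modulo $4$. This excludes $q=6$, for example.

Our aim is to show that $(v,k,\lambda)$-graphs with parameters \eqref{eq:par} nevertheless exist for \emph{every} integer $q\ge2$, whenever $d$ is large and $dq$ is even (Theorem~\ref{thm:main}). Generalized weighing matrices over the cyclic group of order $q$ take the place of the missing geometry. Two ingredients are needed. The first is a generalized Hadamard matrix whose order is a power of $q$; such matrices were conjectured not to exist unless $q$ is a prime power (see \cite{EFO,Ki}). The second is a weighted orthogonal matrix of bounded size, which absorbs the remainders left by all the other matrices.

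Several tools are adapted from earlier work. Assigning group elements to the members of a spread goes back to de Launey \cite{dL}. We use weaving in the sense of Craigen \cite{Cr}, the twisted Kronecker product of Di\c{t}\u{a} \cite{Di}, and circulant arrays of mutually orthogonal blocks as in \cite{Kh,Wa}. Finding an integral solution and then making it positive is Wilson's method \cite{Wi}.

\section{Preliminaries}

\subsection{Generalized weighing matrices over $\Z_q$}

In view of \cite{Wa}, we assume from now on that $q$ is not a prime power. All constants may depend on $q$. A positive integer is \emph{smooth} if each of its prime divisors divides $q$. Since $q$ has two prime divisors, the ratio of consecutive smooth numbers tends to $1$. ``Sufficiently divisible'' means divisible by a sufficiently high power of $q$. We often use the fact that a set of positive integers closed under addition contains all large multiples of its greatest common divisor.

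Let $G$ be the cyclic group of order $q$, written multiplicatively, and let $R=\mathbb C[G]/(\sum_{g\in G}g)$. This ring is a product of $q-1$ copies of $\mathbb C$, and has the conjugate-linear involution $g^*=g^{-1}$. A \emph{$G$-matrix} or \emph{$G$-vector} has its entries in $G\cup\{0\}\subset R$. Row vectors have the inner product $xy^*$. The \emph{weight} of a $G$-vector is the size of its support, and vectors are \emph{disjoint} if their supports are. We write $\one_S$ for the indicator of $S$, and $\delta_x$ for that of a point.

A \emph{generalized weighing matrix} $\GW(n,w)$ is a $G$-matrix $W$ of order $n$ with $WW^*=wI$ over $R$. Then also $W^*W=wI$, and the supports of two distinct rows meet in a multiple of $q$ positions. Permuting rows or columns, multiplying them by elements of $G$, and forming Kronecker products or direct sums (of equal weight) all preserve this class.

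\begin{example}
A $\GW(n,w)$ in which any two rows meet in the same number of positions is a balanced generalized weighing matrix over $G$. A $\GW(n,n)$ is a \emph{generalized Hadamard matrix}.
\end{example}

Given disjoint $G$-vectors $e_1,\dots,e_s$ of weight $\beta$, we call the module
$$
\Bigl\{\sum z_ie_i \;\Big|\; z_i\in R,\ \sum z_i=0\Bigr\}
$$
a \emph{simplex} of \emph{size} $s$ and \emph{scale} $\beta$. It has rank $s-1$, and its support is the union of the supports of the $e_i$. The scale of a single $G$-vector is its weight.

\subsection{Partitions and decompositions}

\begin{lemma}\label{lem:coll}
Fix positive integers $a,m,m_0$. Let $r$ be a large prime power with $m\mid r+r^2+\dots+r^a$, and let $O$ be a point of $\mathrm{PG}(a,r)$. The other points can be partitioned into $(1+o(1))r^{a-1}$ collinear sets whose sizes are multiples of $m$ and at least $m_0$. One of the sets lies on a line through $O$ and has size $r-O(1)$.
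\end{lemma}
\begin{proof}
For $a=1$ one set suffices. In general let $O=(1,0,\dots,0)$, and write the other points as $(x_1,\dots,x_i,1,0,\dots,0)$ with $1\le i\le a$. Fix $D\subset\F_r$ with $|D|<m$ and $|D|\equiv r\pmod m$. If $x_j$ is the first of $x_1,\dots,x_i$ outside $D$, put the point in the set obtained by letting $x_j$ run through $\F_r\setminus D$. These sets are collinear of size $r-|D|$. Each line through $O$ carries exactly one set with $j=1$, which we call radial.

Boundedly many points remain. Add each to the radial set on its line. Then boundedly many radial sets have size not divisible by $m$, and the sum of their sizes is divisible by $m$.

Let $L,L'$ be two of these, with $|L|\equiv b\pmod m$ and $0<b<m$. Choose $mm_0-1$ further radial sets in the plane containing $L$ and $L'$. Split off $m$ disjoint collinear sets, each having one point in each of the further sets, and one more point in $L$ ($b$ times) or in $L'$ ($m-b$ times). This is possible because every radial set misses $O(1)$ points of its line, and each such point excludes $r$ of the $r^2$ lines of the plane not through $O$. Now $m$ divides $|L|$, and no residue other than those of $L,L'$ has changed. A bounded number of such steps finishes the proof.
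\end{proof}

\begin{lemma}\label{lem:fold}
Let $\mathcal F$ be a finite family of nonempty subsets of a finite set $\Omega$, covering all points equally often. Suppose that each member has a type which determines its size, and that the list of types splits into \emph{patterns}, that is, lists whose sizes add up to $|\Omega|$. Suppose also that there are types $\sigma,\tau$, whose sizes satisfy $2|\sigma|+|\tau|\le|\Omega|$, such that each of these patterns has an entry $\sigma$ and another entry $\tau$.

Then for every large $s$ there are $s$ images of $\mathcal F$ under permutations of $\Omega$ whose members can be grouped into partitions of $\Omega$ with these patterns. Moreover, no partition need contain two members of the same image.
\end{lemma}
\begin{proof}
Work in the free abelian group on typed subsets, modulo the subgroup $\mathcal L$ generated by the partitions with the given patterns. Fix $x\ne y$ in $\Omega$. For a typed set $A$ containing $x$ but not $y$, put $A'=(A\setminus\{x\})\cup\{y\}$ and $\Delta A=[A]-[A']$.

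Let $A,B$ be two such sets with $A\cap B=\{x\}$, whose types are two entries of one pattern. Then $A,B'$ extend to a partition, and replacing them by $A',B$ shows that $\Delta A\equiv\Delta B$. Every $A$ either has type $\sigma$ or is related in this way to a set of type $\sigma$. Any two sets of type $\sigma$ are related to a common set of type $\tau$. Hence $\Delta A$ is independent of $A$ modulo $\mathcal L$, and interchanging two points between two members of a family preserves its class.

By Ryser's theorem \cite{Ry}, two $(0,1)$-matrices with the same row and column sums are connected by such interchanges. Comparing $\mathcal F$ with a union of partitions having the same list of types, we get $\mathcal F\in\mathcal L$. The sum of all $|\Omega|!$ images of $\mathcal F$ is a positive integral combination of all the generating partitions. Thus $s=|\Omega|!$ works, and so does $s=1+j|\Omega|!$ for large $j$. Therefore all large $s$ work.

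For the last statement, take $j\ge|\Omega|$ copies of a solution, indexed by $\Z_j$. For each partition and each $z\in\Z_j$, take its $i$-th member from copy $z+i$. The resulting numbers $js$ again have greatest common divisor $1$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $C$ be fixed and $T$ large. Suppose that $T$ boxes each contain the same multiset of at most $C$ labelled objects, and that all the objects are partitioned into groups of size at most $C$. By exchanging objects with equal labels, one can arrange that no group has two objects in one box, and no two groups meet the same two boxes.
\end{lemma}
\begin{proof}
Form a multigraph on the boxes with one edge for each pair of objects in a common group. Its degrees are bounded. Minimize the number of loops, and then the number of pairs of parallel edges. If an object is an end of a loop or of a repeated edge, exchange it with an equally labelled object in a box at distance more than $2$. The edges at these two objects now join distinct boxes that were not adjacent. If the object was an end of a loop, the number of loops drops. If there were no loops, the number of parallel pairs drops.
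\end{proof}

We also need the following result of Barber, K\"uhn, Lo and Osthus.

\begin{theorem}[\cite{BKLO}]\label{thm:bklo}
For every graph $F$ with at least one edge there are $\varepsilon>0$ and $n_0$ with the following property. Let $\Gamma$ be a graph on $n\ge n_0$ vertices with minimum degree at least $(1-\varepsilon)n$. If the number of edges of $F$ divides that of $\Gamma$, and the greatest common divisor of the degrees of $F$ divides every degree of $\Gamma$, then the edges of $\Gamma$ can be partitioned into copies of $F$.
\end{theorem}

\section{Auxiliary matrices}

\subsection{Weighing matrices from pencils}

Call a pair $(n,w)$ \emph{$m$-null} if, for every large multiple $j$ of $m$, there are $j$ matrices $\GW(n,w)$ with sum $0$ over $R$. For instance, $(1,1)$ is $q$-null.

\begin{lemma}\label{lem:null}
Let $q=mm'$ with $\gcd(m,m')=1$. Suppose that a $\GW(n,w)$ exists with $m'\mid w$, and let $s\ge3$ be a multiple of $m'$. Then $(sn,w)$ is $m$-null.
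\end{lemma}
\begin{proof}
Let $W$ be the direct sum of $s$ copies of the given matrix, and let $\mathcal L$ be the additive group generated by all differences of matrices $\GW(sn,w)$. The image of $\Z[G]$ in $R$ has an augmentation map to $\Z_q$. Let $\mathcal N$ be the group of vectors of length $sn$ over this image whose coordinate sum has augmentation $0$. It is generated by the vectors $g\delta_x-g'\delta_y$ with $x\ne y$. It is also generated by the differences of $G$-vectors of weight $w$.

If $b,b'$ are disjoint $G$-vectors of weight $w$, then some matrix equivalent to $W$ has $gb$ in row $x$ and $g'b'$ in row $y$. Exchanging $b$ and $b'$ shows that $(g\delta_x-g'\delta_y)^\top(b-b')\in\mathcal L$. As $s\ge3$, any two $G$-vectors of weight $w$ are disjoint from a third. Therefore $a^\top b\in\mathcal L$ for all $a,b\in\mathcal N$.

Every row and column of $mW$ lies in $\mathcal N$. So, modulo $\mathcal L$, we may move all its entries into the first row and then into the first column. This gives $mW\equiv ms\sigma\,\delta_1^\top\delta_1$, where $\sigma$ is the sum of the entries of the given matrix. Hence
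$$
m^2W\equiv(ms\,\delta_1)^\top(m\sigma\,\delta_1)\equiv0 .
$$
Also $qW=\sum_g(W-gW)\in\mathcal L$, and so $mW\in\mathcal L$. In the resulting relation, replace every term $-W'$ by $\sum_{g\ne1}gW'$. We obtain a vanishing sum whose number of terms is congruent to $m$ modulo $q$. Since there is also one with $q$ terms, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $(n,w)$ be $m$-null and fix $a\ge1$. For every large prime power $r$ with $m\mid r+\dots+r^a$, there is a $\GW(nr^{a+1}t,\,wr^{2a})$ for all $t>t_0$. Here $t_0=(1+o(1))r^{a-1}$, and $t_0=1$ if $a=1$.
\end{lemma}
\begin{proof}
For a hyperplane $H$ of $V=\F_r^{a+1}$, let $A_H$ be the $(0,1)$-matrix on $V$ of the relation $x-y\in H$. Then $A_H=r^a(E_0+E_H)$, where $E_0=J/|V|$, and $E_H$ projects onto the span of the nontrivial characters that are trivial on $H$. These projections are mutually orthogonal with sum $I$.

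Fix a hyperplane $H_0$ and put $F_0=W\otimes A_{H_0}$, where $W$ is a $\GW(n,w)$. Apply Lemma~\ref{lem:coll} in the dual space to partition the other hyperplanes into $t_0$ subsets $\tau$ of pencils. For each $\tau$ choose matrices $W_H$ $(H\in\tau)$, each a $\GW(n,w)$, with sum $0$, and put
$$
F_\tau=\sum_{H\in\tau}W_H\otimes A_H=r^a\sum_{H\in\tau}W_H\otimes E_H .
$$
A vector of $V$ lies in all, one or none of the members of $\tau$, so $F_\tau$ is a $G$-matrix. Any two of these $t_0+1$ matrices $F,F'$ satisfy $FF'^*=0$, and the sum of all $FF^*$ is $wr^{2a}I$. Place them in the first row of a block circulant matrix with $t$ block rows, and fill the rest of that row with zero blocks.
\end{proof}

Choose a large $f$ such that $p^{2f}\equiv p^f\pmod q$ for all primes $p\mid q$. Put $c=2qf$, and let $\K$ be the set of $c$-th powers of smooth numbers.

\begin{lemma}\label{lem:K}
\begin{enumerate}[(i)]
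\item Every $\kappa\in\K$ is the weight of a $\GW(n,\kappa)$ in which each prime divisor of $n$ divides $\kappa$.
\item Given $\varepsilon>0$, every sufficiently divisible $\kappa\in\K$ is the weight of a $\GW(n,\kappa)$ with $n$ smooth and $n\le(1+\varepsilon)\kappa$.
\item For a prime $p\mid q$ there is a generalized weighing matrix of weight $p^c$ in which some two rows meet in $\lambda_0$ positions, where $\lambda_0\mid qp^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pencil} with $n=w=1$, $a=m=q$ and $r=p^{fj}$. This is allowed since $r+\dots+r^q\equiv qr\pmod q$, and it gives the weight $p^{cj}$. For (i) let $t$ be a power of $p$. For (ii) let $t$ be the least smooth number above $t_0$. In both cases take Kronecker products over $p$.

For (iii) let $r=p^f$. Split off a $q$-subset $\tau$ from a large set lying in a pencil through $H_0$. Take $t$ large, and place the nonzero blocks at positions whose differences modulo $t$ are all distinct. Then a block row having $F_0$ in some block column, and the block row having $F_\tau$ there, share no other block column. A coset $x+H_0\ne H_0$ meets the $q$ hyperplanes of $\tau$ in disjoint sets of size $r^{q-1}$. Thus $\lambda_0=qr^{q-1}$ occurs.
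\end{proof}

\subsection{A generalized Hadamard matrix}

\begin{lemma}\label{lem:cover}
There are $k,\kappa\in\K$ with $k\ge3$, a $k$-subset $S$ of a finite set $Y$, and an orthogonal basis of $R^Y$ consisting of $G$-vectors of weights $k$ and $k\kappa$, with the following properties.
\begin{enumerate}[(i)]
\item The vector $\one_S$ belongs to the basis.
\item The other basis vectors meeting $S$ lie in mutually disjoint subsets of the basis, called \emph{covers}. Each cover consists of $k$ disjoint vectors of weight $k\kappa$ whose supports together contain $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_1$ be a matrix of weight $k_1=p^c$ as in Lemma~\ref{lem:K}(iii), normalized so that one of the two rows is $\one_{S_1}$. Let $A_2$ have large weight $k_2=q^{cj}$ and be a Kronecker product of fixed matrices of weights $p'^{\,c}$, for primes $p'\mid q$. No factor has two rows with the same support, because $q\nmid p'^{\,c}$. So two rows of $A_2$ meet in at most $(1-\eta)k_2$ positions, where $0<\eta\le1/2$ is independent of $j$.

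Let $A_2'$ be the direct sum of $k_2$ copies of $A_2$, normalized to have a row $\one_{S_2}$. Permute its columns to get a matrix $A_2''$ in which each summand contains exactly one point of $S_2$. For rows $a\ne\one_{S_1}$ of $A_1$, $a'$ of $A_2'$ and $a''$ of $A_2''$, take the vectors $\one_{S_1}\otimes a'$ and $a\otimes a''$. They form a generalized weighing matrix $B$ of weight $k=k_1k_2$ with a row $\one_S$, where $S=S_1\times S_2$.

The nonempty intersections of $S$ with the supports of the other rows will be called \emph{traces}. They cover each point of $S$ exactly $k-1$ times. Those of the rows $\one_{S_1}\otimes a'$ are \emph{large}. Their sizes are multiples of $qk_1$, are at most $(1-\eta)k$, and add up to $k(k_2-1)$. The others are \emph{small}, of size at most $k_1$. The size $\lambda_0$ occurs among them, and every small size that occurs does so at least $k_2^2$ times.

We pack the sizes exactly into $k-1$ bins of capacity $k$. First put the large ones into as few bins as possible, with load at most $(1-\eta)k$ each. At most $4k_2\le k-1$ bins are used. Every free space is now a multiple of $\lambda_0$. Let $b=k_1!$. Add between $2$ and $b+1$ traces of size $\lambda_0$ to each bin, so that its free space becomes a multiple of $b$. Group the remaining small traces of each size into bundles of total size $b$. By comparing totals, the boundedly many traces left over have total size divisible by $b$; put them into one bin. For large $j$ there is enough supply and enough room for all this. The bundles now fill the bins exactly.

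Apply Lemma~\ref{lem:fold} to the traces, with sizes as types and $\sigma=\tau=\lambda_0$. For some $\kappa\in\K$ we get permutations $\pi_1,\dots,\pi_\kappa$ of $S$ and a grouping of the permuted traces into partitions of $S$. Take a $\GW(n,\kappa)$ with rows $W_1,\dots,W_n$, of which the first $\kappa$ meet the first column. Put $\pi_i=1$ for $i>\kappa$.

On one set $Y_0\supset S$, choose $n$ copies $B^{(1)},\dots,B^{(n)}$ of the direct sum of $n$ copies of $B$. In $B^{(i)}$ let one summand lie on $S\cup D_i$, with $S$ permuted by $\pi_i$, where the sets $D_i\subset Y_0\setminus S$ are pairwise disjoint. The vectors
$$
\one_S\otimes\delta_x\quad(1\le x\le n),\qquad y\otimes W_i\quad(1\le i\le n,\ y\ne\one_S\text{ a row of }B^{(i)})
$$
form an orthogonal basis on $Y_0\times\{1,\dots,n\}$. Identify $S$ with $S\times\{1\}$. The vectors corresponding to one of the partitions have different indices $i$, so they are disjoint. There are at most $k$ of them. Finally, adjoin new direct summands of weight $k\kappa$, and use one row from each to bring every cover up to size $k$.
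\end{proof}

A $\GW(wh,w)$ is \emph{resolvable} if its rows split into $w$ \emph{classes} of $h$ disjoint rows. Each class then gives a partition of the columns.

\begin{lemma}\label{lem:res}
There is a resolvable $\GW(wh,w)$ in which $w>1$ is a power of $q$ and $h$ is smooth.
\end{lemma}
\begin{proof}
Take $k,S,Y$ from Lemma~\ref{lem:cover}, and put $e=|Y\setminus S|$. We have an orthogonal decomposition $R^{S\times S}=Z_1\oplus Z_2\oplus Z_3$. Here $Z_1$ is the sum of the $k$ simplices of scale $1$ on the sets $\{y\}\times S$, the module $Z_2$ is the simplex formed from the $k$ vectors $\one_{\{y\}\times S}$, and $Z_3=R\one_{S\times S}$. The projections onto these modules have constant diagonals
$$
\theta_1=1-1/k,\qquad\theta_2=1/k-1/k^2,\qquad\theta_3=1/k^2 .
$$
A \emph{port of kind $i$} is a copy of $S\times S$ carrying the module $Z_i$. A \emph{system} consists of the following data:
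\begin{itemize}
\item disjoint ports, the same smooth number of each kind;
\item an orthogonal decomposition of the sum of their modules into \emph{pieces}, each a simplex of size $k$ or the span of a $G$-vector, with scale in $\K$;
\item a partition of the pieces into \emph{packs} of a common size.
\end{itemize}
The members of a pack must be all simplices or all vectors. They must have the same scale and disjoint supports, and the union of their supports must be a union of ports. With $k$ ports of each kind there is an obvious system with packs of size $k$.

\emph{Step 1: removing the simplices.} Let a factor $\kappa_P\in\K$ be given for each pack $P$. Take $n$ copies of the system, with $n$ smooth and such that each $\GW(n,\kappa_P)$ exists. Combine the $n$ copies of every member of $P$ by the rows of this matrix; for a simplex, do so for each of its $k$ defining vectors. Each row gives a new pack, of scale multiplied by $\kappa_P$. We can therefore make all scales equal without changing the ratio of vectors to simplices.

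Suppose that the scales are equal, that packs have size $t$, and that there are $y$ packs of vectors and $z>0$ packs of simplices. By taking copies we may assume $y\ge e$. Choose $\min(z,\lfloor y/e\rfloor)$ disjoint lists, each of one pack of simplices and $e$ packs of vectors. Take a smooth number, greater than $e$, of copies of the system. Shift the lists cyclically so that the entries of each list come from different copies.

For a list and $1\le j\le t$, consider the $j$-th members of its packs. In each basis vector other than $\one_S$ of Lemma~\ref{lem:cover}, substitute the defining vectors of the simplex for the points of $S$, and the $e$ vectors for the points of $Y\setminus S$. The simplex and the $e$ vectors are thereby replaced by $k-1+e$ orthogonal $G$-vectors with the same span. As $j$ varies, each cover gives a pack of size $kt$, and each remaining basis vector gives a pack of size $t$. Take $k$ copies of the result, and unite the $k$ copies of every pack of size $t$. We again have a system.

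This operation either removes all simplices, or multiplies the ratio of vectors to simplices by at least $1+1/(2e)$. It removes all simplices once that ratio is at least $e$. So we reach a system consisting of vectors of one weight $w_1\in\K$. From the diagonal of the projection, a port of kind $i$ is covered by exactly $w_1\theta_i$ packs.

\emph{Step 2: colouring.} By Lemma~\ref{lem:K}(ii) there is a $\GW(n_1,\kappa_1)$, say $W$, with the following properties. The order $n_1$ is smooth, $w=w_1\kappa_1$ is a power of $q$ exceeding the number of packs, and $n_1w_1\theta_1+2\le w$. Colour the packs injectively with the elements of $\Omega=\Z_w$. The \emph{palette} of a port is the set of colours of the packs covering it.

Take $n_1$ copies of each of the $w$ cyclic shifts of this colouring. Their palettes cover $\Omega$ evenly. Use patterns consisting of $n_1$ palettes of one kind and at least two dummy singletons. The number of dummies needed is a multiple of $w$, so they too can cover $\Omega$ evenly. Lemma~\ref{lem:fold} gives a smooth number of recoloured copies of the system, whose ports fall into groups of $n_1$ ports of the same kind with disjoint palettes.

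Replace each group by $n_1$ new ports, substituting $\delta_x\otimes W_i$ for the point $x$ of its $i$-th port. This multiplies inner products by $\kappa_1$ and preserves the sum of the modules. A given colour occurs on at most one old port of the group. So the vectors remain $G$-vectors, now of weight $w$, and each colour covers each new port exactly once or not at all. A new port of kind $i$ has a palette of size $w\theta_i$.

\emph{Step 3: gluing.} Take the $w$ cyclic shifts of the new colouring. Apply Lemma~\ref{lem:fold} to the pattern with one palette of each kind, where $\sigma$ and $\tau$ are kinds $3$ and $2$. In a smooth number of recoloured copies, the ports fall into triples, one of each kind, whose palettes partition $\Omega$. Identify the three ports of each triple. No vector meets two of them, and $Z_1,Z_2,Z_3$ are orthogonal with sum $R^{S\times S}$. We thus obtain a generalized weighing matrix of weight $w$ and smooth order. Its colour classes form a resolution.
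\end{proof}

\begin{theorem}\label{thm:gh}
There is a $\GW(q^\rho,q^\rho)$ for some $\rho\ge1$.
\end{theorem}
\begin{proof}
Let $F$ and $F'$ be resolvable matrices of weights $w,w'$ and the same class size $h$, with $F$ on the column set $X$. A class of $F$ gives $hw'$ disjoint vectors $a\otimes\delta_y$ on $X\times\{1,\dots,w'\}$. Label them by the columns of $F'$, and combine them by the rows of $F'$. Doing this for every class gives a resolvable matrix $F\circ F'$ of weight $ww'$, whose class size is still $h$. If the labelling depends only on supports, then the number of distinct partitions of $F\circ F'$ is at most the product of the numbers for $F$ and $F'$.

Starting from Lemma~\ref{lem:res} and iterating, we may assume $h\mid w$. Split $\{1,\dots,w\}$ into sets $D_1,\dots,D_h$ of equal size. In forming $F_1=F\circ F$, label the vectors with $y\in D_i$ by the support of the $i$-th row in the first class of $F$. Then the partition $\{X\times D_i\}$ arises from every class of $F$. So the $w^2$ classes of $F_1$ give at most $w^2-1$ partitions.

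The $j$-fold composite of $F_1$ has weight $w_j=w^{2j}$, and its $w_j$ classes give at most $(w^2-1)^j$ partitions. For large $j$ we can therefore split the classes into $w_j/h$ groups of $h$, at least half of which are \emph{uniform}: all their classes give the same partition. Choose a permutation $C\mapsto C'$ of the groups such that $C$ or $C'$ is always uniform.

Write $a_{ix}$ and $b_{ix}$ for the $x$-th row of the $i$-th class of $C$ and $C'$, respectively. In a uniform group, number the rows so that the support depends only on $x$. Put $K_C=\sum_{i,x}a_{ix}^*b_{xi}$. The supports of the summands partition the set of all positions, so all entries of $K_C$ lie in $G$. Moreover $K_CK_D^*=0$ for $C\ne D$, and $\sum_CK_CK_C^*=w_j^2I$. The block circulant matrix with blocks $K_C$ is a $\GW(w_j^2,w_j^2)$.
\end{proof}

\subsection{Moves}

Let $\Lambda$ be the multiplicative group generated by the primes dividing $q$. A \emph{move} is a square $G$-matrix $U$, together with scales $\beta_j\in\Lambda$ for its columns (\emph{inputs}) and $\gamma_i\in\Lambda$ for its rows (\emph{outputs}), such that
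$$
U\diag(\beta_j)\,U^*=\diag(\gamma_i).
$$
Thus the outputs form an orthogonal basis when input $j$ is given weight $\beta_j$. It follows that $U^*\diag(\gamma_i^{-1})U=\diag(\beta_j^{-1})$, so $U^*$ is a move with inverted scales. A $\GW(n,w)$ with $w$ smooth is a move from any scale $\beta$ to $\beta w$.

\begin{lemma}\label{lem:comp}
Let $W$ be a $\GW(n,w)$ with $w$ smooth, and select $n$ inputs of scale $\beta$ of a move $U$. For every $j\ge n$ there is a move with the same scales as $j$ copies of $U$, except that the $jn$ selected inputs have scale $\beta/w$. Likewise, selected outputs of scale $\gamma$ can be changed to scale $\gamma w$.
\end{lemma}
\begin{proof}
Index $j$ copies of $U$ and of $W$ by $\Z_j$. For the $y$-th selected input of copy $i$ of $U$, substitute row $y$ of copy $i+y$ of $W$. The rows substituted into one copy of $U$ are disjoint, so the result is a $G$-matrix. For outputs, pass to $U^*$.
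\end{proof}

Put $w_0=q^c$. By Lemmas~\ref{lem:K}(i) and~\ref{lem:null}, the pair $(n_0,w_0)$ is $1$-null for some smooth $n_0$. So Lemma~\ref{lem:pencil} gives
\begin{equation}\label{eq:sq}
\text{a }\GW(qn_0r^2,\,w_0r^2)\text{ for every large prime power }r.
\end{equation}

\begin{lemma}\label{lem:even}
There are $L\ge1$ and a power $\mu_0$ of $q$ dividing $q^L$ such that, for each $l\ge L$, a $\GW(n,q^{2l})$ exists for all large multiples $n$ of $\mu_0$.
\end{lemma}
\begin{proof}
For each prime $p\mid q$ take a matrix of weight $p^c$ and smooth order. Also take the matrices \eqref{eq:sq} for two consecutive large powers $r$ of $p$. Modulo $c$-th powers, these weights generate the finite group of all smooth squares. Hence every sufficiently divisible smooth square is a product of them. Let $\mu_0$ be a power of $q$ divisible by all the orders.

If a weight $w$ occurs for all large multiples of $\mu_0$, and $w'$ is one of the chosen weights, then Lemma~\ref{lem:comp} and direct sums give the same for $ww'$. The lemma follows by induction.
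\end{proof}

\begin{lemma}\label{lem:core}
For every large smooth prime power $r$ there is a $G$-matrix $C_r$ of order $n_rr$, where $n_r=qn_0r^2$, with
$$
C_rC_r^*=w_0r^3\,I_{n_r}\otimes(I_r-J_r/r),\qquad C_r(I_{n_r}\otimes J_r)=0 .
$$
There is also a generalized weighing matrix of weight $w_0r^3$.
\end{lemma}
\begin{proof}
Take matrices $W_z$ $(z\in\F_r)$, each a $\GW(n_0,w_0)$, with sum $0$. Index block rows by $(i,s,x)\in\F_r^3$ and block columns by $(j,t,y)\in\F_r^3$. Let the corresponding block be the sum of those $W_z$ with $x-y-ij=z(s-t)$. It is a single $W_z$ if $s\ne t$, and $0$ otherwise.

The matrix is invariant under simultaneous translation of $x$ and $y$. Its Fourier transform at an additive character $\psi$ is
$$
\bigl(\psi(ij)\bigr)_{i,j}\otimes\sum_z\bigl(\psi(z(s-t))\bigr)_{s,t}\otimes W_z .
$$
This vanishes for trivial $\psi$. For other $\psi$, the first factor is $\sqrt r$ times a unitary matrix, and the matrices $r^{-1}(\psi(z(s-t)))_{s,t}$ are orthogonal projections with sum $I$. So the direct sum of $q$ copies of our matrix serves as $C_r$. With $W$ as in \eqref{eq:sq} and $\one$ the all-one row of length $r$, the matrix
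$$
\begin{bmatrix}0&W\otimes\one\\ W\otimes\one^\top&C_r\end{bmatrix}
$$
has orthogonal rows of weight $w_0r^3$.
\end{proof}

By \eqref{eq:sq} and Lemma~\ref{lem:core}, there is a finite set $\mathcal W$ of generalized weighing matrices with smooth weights, such that every sufficiently divisible smooth number is a product of these weights. For each prime $p\mid q$ fix a large power $r$ of $p$. Let $\mu$ be a common multiple of $2\mu_0$, the orders of the members of $\mathcal W$, and all the numbers $n_r$ and $n_{r/p}$.

Write $[\beta]$ for the element $\beta$ in the group ring $\Z_\mu[\Lambda]$. The \emph{balance} of a move is $\sum_i[\gamma_i]-\sum_j[\beta_j]$. Direct sums, rescaling and $U\mapsto U^*$ show that the balances form an ideal $\mathcal I$, and that $\mathcal I$ is invariant under $[\beta]\mapsto[\beta^{-1}]$.

\begin{lemma}\label{lem:ideal}
We have $q([q]^2-1)\in\mathcal I$.
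\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:rel}
p([p]-1)([p]-p)\in\mathcal I\qquad\text{for every prime }p\mid q .
\end{equation}
Let $r$ be the chosen power of $p$. A simplex of size $s\in\{r,r/p\}$ and scale $r$ can be turned into outputs as follows. Add $\mu-1$ sets of $s$ new inputs of scale $r$. Each set splits into its sum, which is an output of scale $sr$, and a simplex. Add also $\mu$ new inputs of scale $w_0s^2r$.

Apply a direct sum of copies of $C_s$ to the defining vectors of the $\mu$ disjoint simplices. This gives $\mu$ sets of $s$ vectors, each set with Gram matrix $w_0s^3r(I-J/s)$. Adding one of the last $\mu$ inputs to all vectors of each set makes them orthogonal, of scale $w_0s^3r$. Altogether the simplex contributes $\zeta(s)=s[r]-[sr]$ to the balance.

Now take $r^2$ inputs of scale $1$, indexed by $\F_r^2$. They split into the all-one vector and $r+1$ simplices of size $r$ and scale $r$. The simplices are formed from the fibres of the forms $x_2$ and $x_1+zx_2$ $(z\in\F_r)$. Hence $\mathcal I$ contains
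$$
[r^2]+(r+1)\zeta(r)-r^2[1].
$$
Let $\Tr$ be the trace to $\F_p$. For each of the $p+1$ forms $\phi$ with coefficients in $\F_p$, split its simplex into $p$ simplices of size $r/p$, according to the value of $\Tr\phi$, and the zero-sum functions of $\Tr\phi$. These functions and the constants together span the functions of $(\Tr x_1,\Tr x_2)$. That space has a basis of $p^2$ disjoint indicators. Hence $\mathcal I$ also contains
$$
p^2[r^2/p^2]+p(p+1)\zeta(r/p)+(r-p)\zeta(r)-r^2[1].
$$
The difference of the two elements is $[r^2/p^2]\,p([p]-1)([p]-p)$, which proves \eqref{eq:rel}.

It suffices to prove the lemma in the $\ell$-primary component of $\Z_\mu[\Lambda]/\mathcal I$ for each prime $\ell\mid\mu$. In this component $\ell$ is nilpotent and integers prime to $\ell$ are units. A $\GW(n,w)$ with $w$ smooth and $\ell\nmid n$ gives $[w]=1$. If $\ell\nmid q$, Lemma~\ref{lem:even} gives $[q]^{2L}=[q]^{2L+2}=1$, and we are done.

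Let $\ell\mid q$, and let $m$ be the largest power of $\ell$ dividing $q$. It is enough to show that $m([p]^2-1)=0$ for every prime $p\mid q$. For $p=\ell$ this follows from \eqref{eq:rel}, since $[p]-p$ is a unit.

For $p\ne\ell$ put $\xi=[p]-1$. Then \eqref{eq:rel} and its image under inversion give $[p]\xi=p\xi$ and $p[p]\xi=\xi$. Therefore
$$
[p]^2-1=(p+1)\xi,\qquad(p^2-1)\xi=0 .
$$
This settles the case $p\not\equiv1\pmod\ell$.

Suppose that $p\equiv1\pmod\ell$. By Lemmas~\ref{lem:K}(i) and~\ref{lem:null}, there is an $m$-null pair $(n,w)$ with $w=(q/m)^c$ and $\ell\nmid n$. Every power $r=p^i$ satisfies $m\mid r+\dots+r^m$. Lemma~\ref{lem:pencil}, with $a=m$ and $\ell\nmid t$, gives $[w][p]^{2mi}=1$ for all large $i$. Hence
$$
0=[p]^{2m}-1=\frac{p^{2m}-1}{p^2-1}\,(p+1)\xi .
$$
We have $p^2\equiv1\pmod\ell$, and $p^2\equiv1\pmod 4$ if $\ell=2$. So the fraction is $m$ times an integer prime to $\ell$, and $m([p]^2-1)=0$.
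\end{proof}

Call a move \emph{standard} if its inputs have scales $q^{-l}$ and its outputs have scales $q^{l}$, for integers $l\ge0$. We call $l$ the \emph{level} of the input or output. For example, a $\GW(n,q^{l+l'})$ is a standard move with inputs of level $l$ and outputs of level $l'$.

\begin{lemma}\label{lem:exc}
For every integer $t$ there is a standard move in which the number of inputs of level $l$ and the number of outputs of level $l$ are both congruent modulo $\mu$ to $tq^l$ if $l<L$, and to $0$ if $l\ge L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ideal}, some move has balance $\sum_{l<L}tq^l([q]^l-[q]^{-l})$. Add identity moves of order $1$ until the inputs have the required residue at every scale, this being $0$ at scales not of the form $q^{-l}$ with $l\ge0$. The outputs then have the required residues too.

Consider the inputs at a scale $\beta$ that is not allowed. Their number is a multiple of $\mu$. For large $l$, the number $\beta q^l$ is a product of weights from $\mathcal W$. Apply Lemma~\ref{lem:comp} repeatedly to these inputs, with direct sums of members of $\mathcal W$ and with $j\equiv1\pmod\mu$. This brings them to scale $q^{-l}$ and changes no residue. Do the same for the other scales and for the outputs.
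\end{proof}

\section{Construction}

Let $dq$ be even, and put $u=q^d$ and $T=2+q+\dots+q^d$. Then $T$ is even. Let $X$ be the disjoint union of $T$ copies of $G^{d+1}$, called \emph{boxes}. A \emph{cube of level $l$} is a subset of a box obtained by fixing the first $l$ coordinates, where $0\le l\le d$.

Identify $g\in G$ with $\Pi_g-J_q/q$, where $\Pi_g$ is its permutation matrix in the regular representation. This respects all relations with rational coefficients in $R$, and turns $*$ into transposition.

A \emph{frame of level $l$} is a real $X\times G$ matrix $E$ whose nonzero rows are the rows of $I_q-J_q/q$, each occurring $q^{d-l}$ times. Its \emph{support} is the set of its nonzero rows. We have $E^\top E=q^{d-l}(I_q-J_q/q)$, so $q^{l-d}EE^\top$ is the projection onto the column space of $E$. Frames $E,E'$ are \emph{orthogonal} if $E^\top E'=0$. Each cube of level $l$ supports a frame of level $l$, given by coordinate $l+1$. These frames are mutually orthogonal, and their columns span the vectors with sum zero on every box.

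If $\rho\mid j$, then Theorem~\ref{thm:gh} and Kronecker products give a $\GW(q^j,q^j)$, say $H$. From $q^j$ frames $E_x$ of level $l\ge j$ with disjoint supports, form the frames $\sum_xE_xH_{xy}$. They are orthogonal, have level $l-j$, are all supported on the union of the old supports, and span the same space. We call this \emph{merging}.

Let the \emph{demand} of a point be the sum of $q^{d+1+l}$ over the frames whose support contains it, $l$ being the level of the frame. Merging does not change demands.

A \emph{link} is a standard move $U$ with a frame $E_j$ assigned to each input and a frame $E_i'$ to each output. The frames must have the corresponding levels and pairwise disjoint supports. The \emph{matrix} of the link is $D+D^\top$, where
$$
D=\sum_{i,j}E_i'\,U_{ij}\,E_j^\top ,
$$
and its \emph{footprint} is the set of positions of the nonzero entries of this matrix.

\begin{lemma}\label{lem:link}
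\begin{enumerate}[(i)]
\item The nonzero entries of $D+D^\top$ are $1-1/q$ and $-1/q$. The footprint is the union of the products of the supports of $E_i'$ and $E_j$ with $U_{ij}\ne0$, and of their transposes.
\item $(D+D^\top)^2=u^2P$, where $P$ projects onto the space spanned by the frames of the link.
\item The number of positions of the footprint in any row is the demand of that point with respect to the frames of the link.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definitions. We have $E_j^\top E_j=u\beta_j(I_q-J_q/q)$ and $E_i'^\top E_i'=u\gamma_i^{-1}(I_q-J_q/q)$. The defining equations of $U$ and $U^*$ therefore give
$$
DD^\top=\sum_iu\gamma_iE_i'E_i'^\top,\qquad D^\top D=\sum_ju\beta_j^{-1}E_jE_j^\top .
$$
Since $D^2=0$, part (ii) follows. A row in the support of $E_i'$ contains $\sum qu\beta_j=qu\gamma_i$ positions, the sum being over all $j$ with $U_{ij}\ne0$. Similarly, a row in the support of $E_j$ contains $qu\beta_j^{-1}$ positions. This is (iii).
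\end{proof}

We will merge the frames of the cubes and distribute them among links, so that the footprints partition the pairs of points from different boxes.

Fix a move as in Lemma~\ref{lem:exc} for each $t\in\{0,\dots,\mu-1\}$. Choose $A\equiv d+1\pmod\rho$ larger than $3L+\rho$ and than every level in these moves. We can take $A$ from a finite set independent of $d$. Cubes of level $A$ will be called \emph{cells}. A \emph{unit} on a cell is a set of orthogonal frames, one for each cube of level $A,\dots,A+\rho-1$ in the cell, supported on that cube.

\begin{lemma}\label{lem:F}
There is a regular graph $F$ of degree $\Delta=\sum_{i<\rho}q^{2A+i}$ on $2q^j$ vertices, with $F$ and $j$ depending only on $q$ and $A$, having the following property. If its vertices are identified with distinct cells, each carrying one unit, then these frames can be merged and distributed among links whose footprints partition the union of the sets $C\times C'$ over all adjacent cells $C,C'$.
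\end{lemma}
\begin{proof}
Take $j$ large, and split the cells into sets of $q^\rho$ cells. Within each set and for each $i<\rho$, merge the frames of level $A+i$, taking $q^{\rho-i}$ whole cells at a time. The new frames have level $l=A+i-\rho\ge L$, and their supports are unions of cells. There are $2q^{j+i}$ of them.

By Lemma~\ref{lem:even} there is a $\GW(n,q^{2l})$ with $n$ a power of $q$ independent of $j$. Assign the frames of level $l$ to the inputs and outputs of copies of this matrix. Apply Lemma~\ref{lem:box}, with the sets of cells as boxes and levels as labels. We obtain links with disjoint footprints, each a union of products of distinct cells. These define $F$. Every point has demand $\sum_{i<\rho}q^{d+1+A+i}$, and a cell has $q^{d+1-A}$ points. So $F$ is regular of degree $\Delta$.
\end{proof}

Put $B=A+j\rho$, and let $d$ be large. We treat the frames of the cubes in two ranges.

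\emph{Levels at least $B$.} Write such a level as $l=B+b\rho+i$ with $0\le i<\rho$. Merge the frames of level $l$ inside each cube of level $A+i$. Since $\rho\mid d+1-B$, every cell receives exactly
$$
\omega=\sum_{0\le b<(d+1-B)/\rho}q^{B-A+b\rho}
$$
units. Note that $q^j\mid\omega$.

\emph{Levels below $B$.} For $A<l<B$, merge the frames of level $l$ inside cubes so as to reach a level in the interval $(A-\rho,A]$. Every box now contains the same bounded collection of frames of levels at most $A$, and their supports are unions of cells. The total number of frames of level $l$ is $Tq^l$ for $l<L$. For $L\le l\le A$ it is a multiple of $2\mu_0$ and at least $Tq^l$.

Assign frames to the fixed move with $t\equiv T/2\pmod\mu$. This uses a bounded number of them, and leaves a multiple of $2\mu_0$ at every level.

For each $l<L$, assign all remaining frames of level $l$, together with equally many of level $l+2L$, to matrices $\GW(n,q^{2l+2L})$. At each level $l\ge L$ a large multiple of $2\mu_0$ is still left. Assign these frames to matrices $\GW(n,q^{2l})$, half as inputs and half as outputs. By Lemma~\ref{lem:even}, all the orders $n$ can be kept bounded. By Lemma~\ref{lem:box}, we can arrange the assignments to be links whose footprints are disjoint and contain no pair of points from one box.

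\emph{Completing the partition.} Let $\Gamma$ be the graph on the $Tq^A$ cells in which $C,C'$ are adjacent if they lie in different boxes and $C\times C'$ is not yet covered. A row has $(T-1)q^{d+1}=\sum_{l=0}^dq^{d+1+l}$ positions outside its own box. By Lemma~\ref{lem:link}(iii), exactly $\sum_{l<B}q^{d+1+l}$ of them are covered. So $\Gamma$ is regular of degree
$$
\sum_{l=B}^dq^{A+l}=\omega\Delta ,
$$
and its complement has bounded degree. Since $2q^j\mid Tq^A\omega$, the number of edges of $F$ divides that of $\Gamma$. By Theorem~\ref{thm:bklo}, the graph $\Gamma$ decomposes into copies of $F$, and every cell lies in exactly $\omega$ of them. Give each copy one unit from each of its cells, and apply Lemma~\ref{lem:F}. Now every frame belongs to exactly one link, and the footprints partition the pairs of points from different boxes.

Let $Q=I_T\otimes J_{qu}$ be the matrix of the relation of lying in the same box. Let $M$ be the sum of $-Q/q$ and the matrices of all links. Then $M$ is symmetric, and its entries are $1-1/q$ and $-1/q$. The matrix $(Q/q)^2$ is $u^2$ times the projection onto the vectors that are constant on boxes. The spaces of the links are mutually orthogonal and span the orthogonal complement of these vectors. So Lemma~\ref{lem:link}(ii) gives
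$$
M^2=u^2I,\qquad MJ=-uJ .
$$
Therefore $N=M+J/q$ is a symmetric $(0,1)$-matrix of order $v=Tq^{d+1}$ with zero diagonal, and
$$
NJ=q^d(T-1)J,\qquad N^2=u^2I+\Bigl(\frac v{q^2}-\frac{2u}q\Bigr)J=q^{2d}I+q^{d-1}(T-2)J .
$$
These are the parameters \eqref{eq:par}. Together with Wallis's result for prime powers, this proves our main theorem.

\begin{theorem}\label{thm:main}
For every integer $q\ge2$ there is a $d_0$ such that, whenever $d\ge d_0$ and $dq$ is even, there is a $(v,k,\lambda)$-graph, and hence a symmetric design, with parameters
$$
\left(q^{d+1}\Bigl(1+\frac{q^{d+1}-1}{q-1}\Bigr),\ q^d\,\frac{q^{d+1}-1}{q-1},\ q^d\,\frac{q^{d}-1}{q-1}\right).
$$
\end{theorem}

\begin{example}
For all large $d$ there is a symmetric design with parameters
$$
\left(\frac{6^{d+1}(6^{d+1}+4)}5,\ \frac{6^d(6^{d+1}-1)}5,\ \frac{6^d(6^d-1)}5\right),
$$
although no affine resolvable design has six blocks in a parallel class.
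\end{example}

\begin{remark}
The matrix $qM$ has orthogonal rows and only the two entries $q-1$ and $-1$. For $q=2$, such a matrix is a Hadamard matrix. The value of $d_0$ given by the proof is enormous, and nothing is claimed for small $d$, or when $q$ and $d$ are both odd.
\end{remark}

\begin{problem}
Is there a symmetric design with the parameters of the points and hyperplanes of $\mathrm{PG}(d,q)$ for some $q$ that is not a prime power?
\end{problem}

\section{Symmetric designs and association schemes}

A \emph{symmetric association scheme} with $n$ classes is a set of nonzero symmetric $(0,1)$-matrices $A_0=I,A_1,\dots,A_n$ with sum $J$, whose span is closed under multiplication. Its \emph{first eigenmatrix} lists the eigenvalues of the $A_i$ on their common eigenspaces. The boxes partition our graphs into cocliques, and this leads to a scheme in the manner of Haemers and Tonchev \cite{HT}. We keep the notation $u$ and $T$.

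\begin{theorem}
Let $q\ge2$ be an integer that is not a prime power. For all large $d$ with $dq$ even, there is a three-class symmetric association scheme with first eigenmatrix
$$
\begin{bmatrix}
1&qu-1&(T-1)u&(T-1)(q-1)u\\
1&qu-1&-u&-(q-1)u\\
1&-1&u&-u\\
1&-1&-u&u
\end{bmatrix}.
$$
Conversely, in any scheme with this eigenmatrix, $A_2$ is the adjacency matrix of a $(v,k,\lambda)$-graph with parameters \eqref{eq:par}.
\end{theorem}
\begin{proof}
Put $A_1=Q-I$, $A_2=N$ and $A_3=J-Q-N$. Consider four subspaces: the constants, the vectors of sum zero that are constant on boxes, and the eigenspaces of $M$ for $u$ and $-u$ within the kernel of $Q$. The last two are nonzero, because the matrix of a link has both eigenvalues. On these four spaces, $A_0,\dots,A_3$ act by the displayed scalars. Being linearly independent, they span the four-dimensional algebra generated by the corresponding projections.

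Conversely, the first row of the eigenmatrix shows that the scheme has $Tqu$ points and that $A_2$ has valency $(T-1)u$. All other eigenvalues of $A_2$ are $\pm u$. Hence $A_2^2-u^2I$ is a multiple of $J$, and the parameters are those of \eqref{eq:par}.
\end{proof}

\end{document}
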